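\documentclass[twoside]{amsart}
\usepackage{amssymb}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Bir}{\operatorname{Bir}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sU}{\mathcal{U}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}

\begin{document}

\title{The motivic volume of a cubic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
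We compute the motivic volume of every degeneration of smooth cubic hypersurfaces of dimension $n\ge 2$ over a curve. After a finite base change, it is either the class of $\P^n$ or the class of another smooth cubic of dimension $n$. We also prove that a cubic with potentially bad reduction has trivial $R$-equivalence over every henselian field containing a fixed finite extension of the ground field. This holds in all characteristics, including mixed characteristic. Therefore the specialization obstructions, which are now known to apply to hypersurfaces of every degree at least $4$, vanish along the whole boundary of the moduli space of cubics. The same is true for degenerations of any other birational model of a cubic.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{cubic} we mean a cubic hypersurface in $\P^{n+1}$, with $n\ge 2$. Most of what is known on the stable irrationality of hypersurfaces has been proved by degeneration. One looks for a special fibre with a component that is not ruled \cite{Kol 1}, or for a special fibre without a decomposition of the diagonal \cite{Vois, CTP, Tot, Sch}, or for a family with non-trivial motivic volume \cite{NS, KT, NO}. In this paper we determine what these three methods give for cubics.

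We first recall the invariants involved. Let $k$ be an algebraically closed field of characteristic $0$, and let $\Z[\Bir_n]$ be the free abelian group on the birational classes of irreducible $n$-dimensional varieties over $k$. Let $(C,0)$ be a smooth pointed curve and $Y$ a smooth projective variety of dimension $n$ over $k(C)$. Choose a nonsingular proper model $\sY\to C$ whose fibre over $0$ has simple normal crossings support. The \emph{strata} of this fibre are the connected components of the intersections of its irreducible components. Following Kontsevich--Tschinkel \cite{KT}, set
\begin{equation}\label{volume}
\Vol(Y)=\sum_E(-1)^{c(E)-1}\,[E\times\P^{c(E)-1}]\ \in\ \Z[\Bir_n],
\end{equation}
where $E$ runs over the strata and $c(E)$ is the codimension of $E$ in $\sY$. This element depends only on the birational class of $Y$. Its image modulo stable birational equivalence is the volume of Nicaise--Shinder \cite{NS}. The obstruction to geometric rationality, or stable rationality, is its value after a sufficiently divisible base change, see \cite{NO}.

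For a proper variety $Y$ over a field $L$, \emph{$R$-equivalence} is the equivalence relation on $Y(L)$ generated by the $L$-morphisms $\P^1\to Y$. We write $A_0(Y)$ for the group of $0$-cycles of degree $0$, with integral coefficients, modulo rational equivalence. An integral proper variety $Y$ over an algebraically closed field $k$ has a \emph{decomposition of the diagonal} if its generic point is rationally equivalent, on $Y_{k(Y)}$, to a $0$-cycle defined over $k$.

Hotchkiss \cite{Hot} has recently shown that a very general hypersurface of degree at least $5$ is stably irrational in every dimension, and B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ} have treated quartics. Both proofs use specialization. Only cubics are left, and what is known about them comes from other ideas. Smooth cubic threefolds are irrational \cite{CG}, and a very general one has no decomposition of the diagonal \cite{EFS}. A very general cubic fourfold is irrational \cite{KKPY}. On the other hand, there are smooth stably rational cubics in every dimension \cite{TZ}.

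One is therefore led to ask whether some degeneration of cubics carries one of the three obstructions above. The classical fact that an irreducible cubic with a double point is rational does not answer this question. The formula (\ref{volume}) involves all the divisors lying over the singular locus, and the singularities of cubics are not classified in high dimension. Moreover the special fibre may be a cone or be reducible, and one may degenerate another birational model, such as a quadric bundle. Ordinary double points are known not to contribute to the volume \cite{NS, KT}, and S.G.~Park \cite{Park} has proved that semistable complex cubics have canonical singularities. However, canonical singularities can contribute to the volume in general.

We show that the answer is negative in every dimension. Let $A$ be a discrete valuation ring with fraction field $F$, and let $X$ be a smooth cubic over $F$. A \emph{semistable model} of $X$ is a flat cubic $\sX\subset\P^{n+1}_A$, with generic fibre isomorphic to $X$, whose geometric special fibre $X_0$ is semistable in the sense of geometric invariant theory. Such a model always exists after a finite extension of $F$, see \cite[Lemma 5.3]{Mum} and \cite{Ses}. A singular semistable cubic is rational (Lemma \ref{normal}). In Sect.~3 we prove the following formula.

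\begin{thm}\label{main1}
Let $(C,0)$ be a smooth pointed curve over an algebraically closed field $k$ of characteristic $0$. Let $X$ be a smooth cubic over $k(C)$ which has a semistable model at $0$, with special fibre $X_0$. Then
$$\Vol(X)=[X_0].$$
Hence, for every family of smooth cubics over a punctured curve, the volume after a sufficiently divisible base change is either $[\P^n]$ or the class of a smooth cubic of dimension $n$.
\end{thm}

In Sect.~4 we prove the corresponding result for points and $0$-cycles. It requires no assumption on the characteristic or on the residue field.

\begin{thm}\label{main2}
Let $A$ be a complete discrete valuation ring with fraction field $F$. Let $X$ be a smooth cubic over $F$ which has a semistable model with $X_0$ singular. Then there is a finite extension $F'/F$ such that, for every henselian valued field $L$ extending $F'$, the set $X(L)/R$ has one element and $A_0(X_L)=0$.
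\end{thm}

Both theorems rest on one property of semistable cubics, proved in Sect.~2: at every singular point, closed or not, the tangent quadric contains a hyperbolic plane defined over the residue field.

In Sect.~5 we consider degenerations of any smooth projective variety birational to $X$. If $X_0$ is singular, then every integral special fibre has a decomposition of the diagonal, and every component of the special fibre of a normal model is ruled. We also show that, in characteristic $0$, a smooth specialization of a variety birational to a smooth cubic is either rational or again birational to a smooth cubic.

These results do not decide whether a very general cubic of dimension $n\ge4$ is stably rational. They show that degenerating to the boundary of the moduli space cannot produce any of the three obstructions. The monodromy argument of \cite{EFS}, which uses several parameters at once, is of a different nature (see Remark \ref{localglobal}).

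\section{Singular points of semistable cubics}

In this section $k$ is an algebraically closed field of any characteristic. Let $V$ be a vector space of dimension $m=n+2\ge4$ and $f$ a cubic form on $V$. We use the same letter for a non-zero vector and for the corresponding point of $\P(V)$. For $x,y,z\in V$ set
$$Q_x(y)=D_y(x)=\sum_i x_i\,\partial_if(y),\qquad T(x,y,z)=Q_x(y+z)-Q_x(y)-Q_x(z).$$
Thus $D_y$ is the differential of $f$ at $y$ and $Q_x$ is the polar quadric of $x$. The form $T$ is symmetric and trilinear, $T(x,x,\cdot)=2D_x$, and
\begin{equation}\label{taylor}
f(\lambda x+\mu y)=\lambda^3f(x)+\lambda^2\mu\, D_x(y)+\lambda\mu^2\,Q_x(y)+\mu^3f(y).
\end{equation}
These formulas make sense over any ring. A point $x$ of the cubic is singular if and only if $D_x=0$.

We will use semistability only in the following form.

\medskip
\noindent $(*)$ \emph{Suppose that the coordinates on $V$ are given integral weights with negative sum, and that every monomial of $f$ has weight $\ge0$. Then $f$ is unstable.}
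\medskip

\noindent Indeed, if the weights are $w_i$, then the weights $mw_i-\sum_jw_j$ have sum zero and give positive weight to every monomial of $f$.

For the rest of this section $X_0=\{f=0\}$ is semistable.

\begin{prop}\label{hyperbolic}
Let $Z\subset\Sing X_0$ be an irreducible closed subset. There exist $b,b'\in V$ such that $f(b)=0$, $Q_x(b)=0$ for all $x\in Z$, and $T(x,b,b')\ne0$ for general $x\in Z$.
\end{prop}

\begin{proof}
Let $\Lambda\subset V$ be the span of $Z$, let $s=\dim\Lambda\ge 1$, and set
$$B=\{b\in V\ :\ f(b)=0,\ \ Q_x(b)=0\text{ for all }x\in\Lambda\}.$$
Since $Q_x$ is linear in $x$, the cone $B$ is defined by $s+1$ equations. Hence its span $N$ has codimension $r\le s+1$. For $z\in Z$ we have $Q_x(z)=D_z(x)=0$, so $Z\subset B$ and $\Lambda\subset N$.

Suppose that the statement fails. Then $T(x,b,\cdot)=0$ for all $x\in\Lambda$ and $b\in B$. So each $Q_x$, with $x\in\Lambda$, is invariant under translation by $B$, and hence factors through $V/N$.

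Choose a basis $e_1,\dots,e_s$ of $\Lambda$ consisting of points of $Z$. Extend it to a basis of $N$ and then of $V$, and call $x_i$, $w_j$, $y_h$ the three groups of coordinates. Since $e_i$ is a singular point, $f$ has degree at most $1$ in $x_i$. Moreover $\partial f/\partial x_i=Q_{e_i}$ depends only on $y$. Therefore
$$f=\sum_{1\le i\le s}x_i\,q_i(y)+c(w,y).$$

If $r\le s$, give the weights $-2,0,1$ to $x,w,y$. Their sum is $r-2s<0$, which contradicts $(*)$.

If $r=s+1$, then $B=N$ for dimension reasons. So $f$ vanishes on $N$, and every monomial of $c$ involves some $y_h$. Give the weights $-4,-1,2$ to $x,w,y$. All monomials have weight $\ge 0$, and the sum of the weights is
$$-4s-(m-2s-1)+2(s+1)=3-m<0.$$
This again contradicts $(*)$.
\end{proof}

\begin{lm}\label{normal}
The cubic $X_0$ is integral and $\dim\Sing X_0\le n-2$, so $X_0$ is normal. Its singular points have multiplicity $2$. If $X_0$ is singular, then it is rational.
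\end{lm}

\begin{proof}
If $f$ has a linear factor, take it as a coordinate of weight $2$ and give weight $-1$ to the other coordinates. The sum is $3-m<0$, contradicting $(*)$. So $f$ is irreducible.

Suppose that $\Sing X_0$ has a component of dimension $n-1$. A general plane section of $X_0$ is an integral cubic curve and has at most one singular point. So this component is a linear space $\{y_1=y_2=0\}$, and $f\in(y_1,y_2)^2$. Give weight $1$ to $y_1,y_2$ and weight $-2$ to the other coordinates. The sum is $6-2m<0$, again a contradiction.

Finally, if $p$ is a singular point, Prop.~\ref{hyperbolic} applied to $Z=\{p\}$ gives $Q_p\neq0$. So $p$ has multiplicity $2$ and the projection from $p$ is birational.
\end{proof}

We call $(p,b)$ a \emph{good pair} if $p\in\Sing X_0$, $f(b)=Q_p(b)=0$ and $T(\cdot,p,b)\neq0$. In this case $b\ne p$, and by (\ref{taylor}) the line through $p$ and $b$ lies on $X_0$. By Prop.~\ref{hyperbolic}, every singular point belongs to a good pair.

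\begin{lm}\label{twopoints}
Let $p,x\in\Sing X_0$ satisfy $T(x,p,\cdot)\ne0$. Then there is a good pair $(p,b)$ with $T(x,p,b)\ne0$.
\end{lm}

\begin{proof}
The vectors $p$ and $x$ are independent, and the linear form $y=T(x,p,\cdot)$ vanishes on both. Choose coordinates $(u,v,y,w)$, with $w=(w_1,\dots,w_{m-3})$, in which $p$ and $x$ are the first two basis vectors. Then
$$f=uvy+u\,q_1(y,w)+v\,q_2(y,w)+c(y,w),\qquad Q_p=vy+q_1.$$
If the form $yc-q_1q_2$ has a zero $(1,w)$, then $b=(0,-q_1(1,w),1,w)$ has the required properties.

Otherwise $yc-q_1q_2=\lambda y^4$ for some $\lambda\in k$, and $y$ divides $q_1$ or $q_2$. By symmetry we may assume that $q_1=y\ell$. Replacing $v$ by $v-\ell$ we get
$$f=v(uy+q_2)+\lambda y^3.$$
The weights $-2,2,0,-1$ for $u,v,y,w$ have sum $3-m<0$, which contradicts $(*)$.
\end{proof}

We now describe the local structure of a family with special fibre $X_0$. A \emph{Nisnevich neighbourhood} of a point $\xi$ of a scheme $\sX$ is an \'etale morphism $\sU\to\sX$, together with a point over $\xi$ that has the same residue field as $\xi$.

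\begin{prop}\label{local}
Let $(S,0)$ be a smooth pointed curve over $k$, or the spectrum of a discrete valuation ring with residue field $k$. Let $\sX\subset\P^{n+1}_S$ be a flat cubic with special fibre $X_0$, and let $\xi$ be any point of the scheme $\Sing X_0$.

Then there exist an integral scheme $W$, smooth over $S$ of relative dimension $n-1$, a point $w\in W$ over $0$, and a non-zero function $G$ on $W$ vanishing at $w$, such that $(\sX,\xi)$ and
$$\big(\{uv+G=0\}\subset\A^2\times W,\ (0,0,w)\big)$$
have a common Nisnevich neighbourhood over $S$.
\end{prop}

\begin{proof}
Apply Prop.~\ref{hyperbolic} to the closure of $\xi$. We get $b,b'\in V$ with $Q_\xi(b)=0$ and $T(\xi,b,b')\ne0$. The bilinear form $T(\xi,\cdot,\cdot)$ is non-degenerate on the span of $b$ and $b'$, and has $\xi$ in its kernel. So $\xi$ does not lie on the line through $b$ and $b'$.

Choose an affine chart $\A^{n+1}_S=\A^2\times\A^{n-1}_S$ containing $\xi$, whose first two coordinates $u,v$ have directions $b,b'$ on the special fibre. Let $\Phi$ be the equation of $\sX$ in this chart. At $\xi$ the functions $\Phi,\partial_u\Phi,\partial_v\Phi$ vanish, and the Hessian of $\Phi$ with respect to $u,v$ equals $-T(\xi,b,b')^2\ne0$. Hence $\xi$ has a connected open neighbourhood $W$ in $\{\partial_u\Phi=\partial_v\Phi=0\}$ which is \'etale over $\A^{n-1}_S$. Let $w$ be the point $\xi$, viewed in $W$.

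Pull back $\Phi$ to $\A^2\times W$, and translate $u,v$ so that the tautological section becomes the zero section. Then $(\A^2\times W,\,o)$, with $o=(0,0,w)$, is a Nisnevich neighbourhood of $\xi$ in $\A^{n+1}_S$. On it we have
$$\Phi=G+\alpha u^2+\beta uv+\gamma v^2,$$
where $G$ is a function on $W$ vanishing at $w$, and $\alpha,\beta,\gamma$ are functions on $\A^2\times W$ with $\alpha(o)=0$ and $\beta(o)\neq0$.

The equation $\gamma\rho^2+\beta\rho+\alpha=0$ has the simple root $\rho=0$ at $o$, so it defines a Nisnevich neighbourhood of $o$. There we have
$$\Phi=G+u'v',\qquad u'=v-\rho u,\qquad v'=\gamma v+(\beta+\gamma\rho)u.$$
The Jacobian of $(u',v')$ with respect to $(u,v)$ at the marked point is $-\beta(o)$. So $(u',v')$ defines, near this point, a second Nisnevich neighbourhood of $o\in\A^2\times W$.

Finally $G\ne0$, because $X_0$ is normal and $\{uv=0\}$ is not.
\end{proof}

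\section{The motivic volume}

In this section we prove Theorem \ref{main1}. The field $k$ is algebraically closed of characteristic $0$. We use the local form of (\ref{volume}) introduced in \cite{KT}.

Let $\sY$ be an irreducible variety of dimension $n+1$ with a dominant morphism to $C$, not necessarily proper. Let $y$ be a point of the scheme $\sY_0$. Choose a proper birational morphism $\sY'\to\sY$ with $\sY'$ nonsingular and $\sY'_0$ supported on a simple normal crossings divisor. Let $\Vol_y(\sY)$ be the part of the sum (\ref{volume}) given by the strata of $\sY'_0$ whose generic point maps to $y$. If $\sY$ is proper over $C$ with smooth generic fibre $Y$, then $\Vol(Y)=\sum_y\Vol_y(\sY)$.

The following lemma is essentially due to Kontsevich and Tschinkel \cite{KT}. We include the verification.

\begin{lm}\label{properties}
The element $\Vol_y(\sY)$ does not depend on $\sY'$. Moreover:

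(i) If $g:\sY_1\to\sY$ is proper and birational, then $\Vol_y(\sY)=\sum_{g(y_1)=y}\Vol_{y_1}(\sY_1)$.

(ii) $\Vol_y(\sY)$ does not change on passing to an irreducible Nisnevich neighbourhood of $y$.

(iii) Suppose that $\sY\to C$ is smooth at $y$. If $y$ is the generic point of a component $E$ of $\sY_0$, then $\Vol_y(\sY)=[E]$. Otherwise $\Vol_y(\sY)=0$.
\end{lm}

\begin{proof}
By resolution of singularities and weak factorization \cite{AKMW}, two choices of $\sY'$ are connected, over $\sY$, by blow-ups and blow-downs along smooth irreducible centres having normal crossings with the reduced special fibre $\bigcup D_i$. Consider one such blow-up, with centre $Z$ of codimension $c\ge2$. Let $I=\{i: Z\subset D_i\}$, and write $D_J=\bigcap_{j\in J}D_j$.

If $I$ is empty, then $Z$ is transversal to all the strata. Each of them is replaced by a birational one, and nothing changes.

If $I$ is not empty, the exceptional divisor is a new component of the special fibre. The new strata are its intersections with the strict transforms of the $D_j$, for $j\in J\cup J'$, where $J\subset I$, $|J|<c$ and $J'\cap I=\emptyset$. Each is a projective bundle over a component $Z'$ of $Z\cap D_{J'}$, and it contributes
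$$(-1)^{|J|+|J'|}\,[Z'\times\P^{n-\dim Z'}]$$
at the image of the generic point of $Z'$. Fix $J'$ and $Z'$, and sum over $J$. If $|I|<c$, the signs add up to zero, and all the old strata survive. If $|I|=c$, the signs add up to $(-1)^{c+|J'|-1}$. This is the sign of $Z'$, and the $Z'$ are exactly the old strata which disappear. This proves the independence of $\sY'$.

Statement (i) follows by using the same resolution for $\sY_1$ and $\sY$. For (ii), pull back $\sY'$ to the neighbourhood. The generic points of the strata over the marked point correspond bijectively to those over $y$, and have the same residue fields. For (iii), restrict to the smooth locus of $\sY\to C$ and take $\sY'=\sY$.
\end{proof}

\begin{lm}\label{conic}
Let $W$ be irreducible and smooth over $C$ of relative dimension $n-1$. Let $w$ be a point of $W_0$ whose closure has dimension at most $n-2$, and let $G\ne0$ be a function on $W$ vanishing at $w$. Then the hypersurface $\{uv+G=0\}\subset\A^2\times W$ has local volume $0$ at $o=(0,0,w)$.
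\end{lm}

\begin{proof}
The hypersurface is an open subset of the conic bundle
$$\sY=\{uv+Gz^2=0\}\subset\P^2\times W.$$
This bundle has the section $(1:0:0)$, so it is birational over $W$ to $\P^1\times W$. Both are proper over $W$. Applying Lemma \ref{properties} (i) to the closure of the graph, we get
$$\sum_{y\mapsto w}\Vol_y(\sY)=\sum_{y\mapsto w}\Vol_y(\P^1\times W).$$
All the points $y$ which occur here have closure of dimension at most $n-1$. By Lemma \ref{properties} (iii), the right hand side vanishes.

The fibre of $\sY$ over $w$ is the pair of lines $uv=0$. So $\sY$ is smooth over $W$, and hence over $C$, at every point of this fibre except $o$. Therefore the left hand side equals $\Vol_o(\sY)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
After shrinking $C$, the semistable model extends to a flat cubic $\sX\to C$. Let $\xi$ be a point of $\Sing X_0$. By Lemma \ref{normal}, its closure has dimension at most $n-2$. The same holds for the point $w$ of Prop.~\ref{local}, which has the same residue field. Lemmas \ref{properties} (ii) and \ref{conic} then give $\Vol_\xi(\sX)=0$.

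At all the other points of $X_0$ the family is smooth, and $X_0$ is integral. So Lemma \ref{properties} (iii) gives $\Vol(X)=[X_0]$.

For the last assertion, a semistable model exists after a finite base change, and it remains semistable after any further base change. Its special fibre is smooth or rational, by Lemma \ref{normal}.
\end{proof}

\begin{rk}
The formula $\Vol(X)=[X_0]$ fails without semistability. Let $c(y_0,y_1,y_2)$ and $g(z)$ be smooth cubic forms in disjoint sets of variables. The special fibre of $c(y)+t^3g(z)=0$ is a cone over an elliptic curve, while the volume is the class of the smooth cubic $c(y)+g(z)=0$. The formula also fails for $n=1$, since a family of plane cubics acquiring a node has volume $0$.
\end{rk}

\section{$R$-equivalence over henselian fields}

In this section we prove Theorem \ref{main2}. We start with Manin's composition law \cite{Man}, in a form that needs no general position assumption.

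Let $X$ be a smooth cubic over a field $L$. We call three points $x,y,z\in X(L)$ \emph{collinear} if they lie on an $L$-line $\ell$ such that $\ell\subset X$ or $\ell\cdot X=x+y+z$.

\begin{lm}\label{manin}
Suppose that $X$ contains an $L$-line $\ell_0$, and let $e\in X(L)/R$ be the class of its points.

(i) If two of three collinear points belong to $e$, then so does the third.

(ii) If $z,z,x$ are collinear, then $x\in e$.
\end{lm}

\begin{proof}
Given $x,y\in X(L)$, there is always a point $z$ such that $x,y,z$ are collinear. We claim that the class of $z$ depends only on the classes of $x$ and $y$.

The collinear triples, together with their lines, form a closed subset $\Gamma$ of the product of $X^3$ with the Grassmannian. Indeed the condition is that the restriction of $f$ to $\ell$ be a scalar multiple, possibly zero, of an equation of $x+y+z$.

For given $x,y,\ell$, the point $z$ is either unique or moves on a line contained in $X$. So its class is well defined. If $x\ne y$, then $\ell$ is unique. If $x=y$, the possible lines are the tangent lines at $x$, and any two of them belong to a pencil. Choose a point $z$ over the function field of the pencil. The resulting point of $\Gamma$ extends to a morphism $\P^1\to\Gamma$, which shows that the two lines give the same class. The same argument applies when $x$ or $y$ moves along a morphism $\P^1\to X$. This proves the claim.

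Now (i) follows by taking three points on $\ell_0$. For (ii), let $y$ be an $L$-point of $\ell_0$ in the tangent hyperplane at $z$. Then $z,z,y$ are collinear: if $y\ne z$ use the line joining them, and if $y=z$ use $\ell_0$. By the claim, $x$ and $y$ are $R$-equivalent.
\end{proof}

Let now $\sX$ be a semistable model over a complete discrete valuation ring $A$. Let $\bar A$ be the valuation ring of an algebraic closure of $F$, and let $k$ be its residue field. Then $X_0$ is a cubic over $k$.

\begin{lm}\label{lift}
Every point and every line of $X_0$ lifts to $\sX$ over $\bar A$.
\end{lm}

\begin{proof}
On a scheme which is flat and of finite type over $A$, every $k$-point lifts to an $\bar A$-point. So it is enough to show that the scheme of lines of $\sX$ is flat along its special fibre. This scheme is the zero locus of a section of a bundle of rank $4$ on a Grassmannian of relative dimension $2n$. Hence it suffices to show that the lines on $X_0$ form a family of dimension at most $2n-4$.

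For the lines contained in the smooth locus, this is proved in \cite{AK}. Let $p$ be a singular point, and write $f=x_0Q_p+c$, where $Q_p$ and $c$ do not involve $x_0$. By Lemma \ref{normal}, the forms $Q_p$ and $c$ are non-zero and coprime. So the lines through $p$ form a family of dimension $n-2$. Since $\dim\Sing X_0\le n-2$, the bound follows.
\end{proof}

In the next lemma $f$ is the equation of $X_0$. We assume that $X_0$ is singular, and we fix a good pair $(p_0,b_0)$.

\begin{lm}\label{cases}
Every point $\xi$ of the scheme $X_0$ satisfies one of the following conditions, in which $p,b,q$ are $k$-points of $X_0$.

(a) There is a good pair $(p,b)$ with $T(\xi,p,b)\ne0$.

(b) We have $T(\xi,p_0,b_0)=0$, and there is a point $q$ with $T(q,p_0,b_0)\ne0$ and $D_\xi(q)\ne0$.

(c) The point $\xi$ is singular, and there is a point $b$ with $Q_\xi(b)=0$ such that the linear forms $D_b$ and $T(\xi,b,\cdot)$ are independent.

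Moreover, finitely many points $p,b,q$ suffice for all $\xi$.
\end{lm}

\begin{proof}
Let $Z$ be the closure of $\xi$.

Suppose first that $\xi$ is a smooth point. If $T(\xi,p_0,b_0)\ne0$, then (a) holds. Otherwise choose a smooth closed point $x\in Z$. The integral cubic $X_0$ is not contained in the union of the hyperplanes $D_x=0$ and $T(\cdot,p_0,b_0)=0$. Any $q\in X_0(k)$ outside this union gives (b).

Suppose now that $\xi$ is singular. If there are closed points $x\in Z$ and $p\in\Sing X_0$ with $T(x,p,\cdot)\ne0$, then Lemma \ref{twopoints} gives (a). So assume that there are no such points.

Take $b$ as in Prop.~\ref{hyperbolic}, and a closed point $x\in Z$ with $T(x,b,\cdot)\ne0$. It is enough to show that $D_b$ and $T(x,b,\cdot)$ are independent. If they are not, then $D_b+\lambda T(x,b,\cdot)=0$ for some $\lambda\in k$. Set $p=b+\lambda x$. By (\ref{taylor}) we have $f(p)=0$. Since $D_x=0$, we also have
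$$D_p=D_b+\lambda T(x,b,\cdot)=0,\qquad T(x,p,\cdot)=T(x,b,\cdot)\ne0.$$
This contradicts our assumption, so (c) holds.

For fixed $p,b,q$, each of the three conditions defines a constructible subset of $X_0$. The last statement follows from the compactness of the constructible topology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix finitely many good pairs and points as in Lemma \ref{cases}, including $(p_0,b_0)$. By Lemma \ref{lift} we can lift all these points, and the lines spanned by the good pairs. Let $F'/F$ be a finite extension over which the lifts are defined.

Let $L$ be a henselian valued field extending $F'$, with valuation ring $\sO_L$. Then $X_L$ contains a line, and we let $e$ be its class. From now on $f$ is the equation of $\sX$, and a bar denotes reduction. Represent a point $x\in X(L)$ by a vector in $\sO_L^m$ with $\bar x\neq0$. We show that $x\in e$, according to the condition of Lemma \ref{cases} satisfied by $\bar x$.

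\smallskip
\emph{Case (a).} Let $\ell\subset\sX$ be the lift of the line through $p$ and $b$. Since $p$ is singular, $Q_{\bar x}(p)=D_p(\bar x)=0$. So the restriction of $Q_x$ to $\ell$ is a binary quadratic form with reduction
$$Q_{\bar x}(\lambda p+\mu b)=\mu\,\big(\lambda\, T(\bar x,p,b)+\mu\, Q_{\bar x}(b)\big).$$
This has a simple zero at $p$. By Hensel's lemma there is a point $z\in\ell(L)$ with $D_z(x)=Q_x(z)=0$. Thus $x$ lies on the tangent hyperplane at $z$. The points $z,z,x$ are collinear, on the line $\ell$ if $x=z$. By Lemma \ref{manin} (ii), $x\in e$.

\smallskip
\emph{Case (b).} Denote again by $q$ the chosen lift. By (\ref{taylor}), the line through $x$ and $q$ meets $X$ in the third point
$$x'=Q_x(q)\,x-D_x(q)\,q.$$
We have
$$T(\bar x',p_0,b_0)=-D_{\bar x}(\bar q)\,T(\bar q,p_0,b_0)\neq0.$$
So both $x'$ and $q$ belong to $e$, by Case (a). By Lemma \ref{manin} (i), $x\in e$.

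\smallskip
\emph{Case (c).} The $\sO_L$-scheme $\{f=Q_x=0\}$ is smooth at the point $b$ of its special fibre. By Hensel's lemma there is a point $z\in X(L)$ with reduction $b$ and $D_z(x)=0$. Since $b$ is a smooth point of $X_0$ and $\bar x$ is not, we have $z\ne x$. So $z,z,x$ are collinear, and $x\in e$.

\smallskip
Thus $X(L)/R=\{e\}$. Fix $x_0\in X(L)$, and let $z$ be a closed point of $X_L$ with residue field $L'$. The field $L'$ is again a henselian extension of $F'$, so $z$ and $x_0$ are $R$-equivalent in $X(L')$. Pushing forward, we get $z=[L':L]\,x_0$ in $\CH_0(X_L)$. Therefore $A_0(X_L)=0$.
\end{proof}

\begin{rk}\label{localglobal}
The henselian hypothesis cannot be removed. Let $K$ be an algebraic closure of $\C((t))$. Let $X$ be the threefold $f_0+tf_1=0$ over $K$, where $f_0$ is a singular semistable cubic form and $f_1$ is very general. The coefficients of this equation are algebraically independent over $\Q$, so $X$ has no decomposition of the diagonal, by \cite{EFS}.

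Hence the difference between the generic point and a $K$-point is a non-zero element of $A_0(X_{K(X)})$. By Theorem \ref{main2}, it vanishes over the henselization of $K(X)$ at every valuation extending that of $K$. In this sense the obstruction of \cite{EFS} is everywhere locally trivial.
\end{rk}

\section{Degenerations of other birational models}

In this section we show that nothing is gained by degenerating a different model of a cubic. We begin with smooth families.

\begin{cor}\label{smoothfamily}
Let $\sY\to C$ be a smooth projective morphism with connected fibres to a smooth curve, over an algebraically closed field of characteristic $0$. Suppose that the geometric generic fibre is birational to a smooth cubic. Then every closed fibre is rational or birational to a smooth cubic. The same holds with ``stably birational'' and ``stably rational'' throughout.
\end{cor}

\begin{proof}
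Fix a point $0\in C$. After a finite base change, the generic fibre $Y$ is birational over $k(C)$ to a cubic $X$ which has a semistable model at $0$. Lemma \ref{properties} and Theorem \ref{main1} give
$$[\sY_0]=\Vol(Y)=\Vol(X)=[X_0].$$
For the stable version, note that (\ref{volume}) is compatible with products by projective spaces.
\end{proof}

Next we consider the method of Voisin \cite{Vois} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}. It requires an integral special fibre with no decomposition of the diagonal.

\begin{cor}\label{diagonal}
Let $A$ be a complete discrete valuation ring with algebraically closed residue field $k$. Let $\sY\to\Spec A$ be flat and projective, with smooth generic fibre $Y$ and integral special fibre $Y_0$. Suppose that $Y$ is geometrically stably birational to a smooth cubic $X$, and that $Y_0$ has no decomposition of the diagonal.

Then the semistable reduction $X_0$ of $X$ is smooth. If $k$ has characteristic $0$, then $X_0$ itself has no decomposition of the diagonal.
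\end{cor}

\begin{proof}
Finite extensions of $A$ do not change $Y_0$. So we may assume that $X$, a semistable model, and the stable birational equivalence are defined over $A$ and its fraction field $F$. If $X_0$ is singular, we may also assume that $F'=F$ in Theorem \ref{main2}.

Let $A_1$ be the completed local ring of $\sY$ at the generic point of $Y_0$. It is a complete discrete valuation ring with residue field $l=k(Y_0)$. Let $L$ be its fraction field. The generic point of $Y$ defines a point of $Y(L)$, which specializes to the generic point of $Y_0$. A smooth $k$-point of $Y_0$ lifts to $Y(F)$. By the specialization homomorphism for Chow groups \cite[20.3]{Ful} and the assumption on $Y_0$, the difference of these two points is non-zero in $A_0(Y_L)$.

The group $A_0$ is a stable birational invariant of smooth projective varieties, see \cite[16.1.11]{Ful}. Hence $A_0(X_L)\ne0$, and Theorem \ref{main2} shows that $X_0$ is smooth.

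For a smooth proper family over a henselian discrete valuation ring, with perfect residue field and separably rationally connected special fibre, specialization is an isomorphism on $\CH_0$, by \cite{Kol 3}. In characteristic $0$ this gives $A_0((X_0)_l)\neq0$. So $X_0$ has no decomposition of the diagonal.
\end{proof}

Finally we consider Koll\'ar's method \cite{Kol 1}, which requires a component that is not ruled.

\begin{prop}\label{ruled}
Let $A$ be a complete discrete valuation ring with algebraically closed residue field $k$. Let $\sX$ be a semistable model of a smooth cubic, with $X_0$ singular. Let $\sY$ be a normal integral scheme, flat and of finite type over $A$, which is birational to $\sX$ over $A$. Then every irreducible component of the special fibre of $\sY$ is ruled.
\end{prop}

\begin{proof}
Such a component defines a discrete valuation ring $\sO$ of $F(X)$, whose residue field $\kappa$ has transcendence degree $n$ over $k$. Let $\xi\in X_0$ be its centre.

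If $\xi$ is the generic point of $X_0$, then $\kappa=k(X_0)$ is rational. If $\xi$ is any other smooth point, then it is a regular point of $\sX$ of codimension at least $2$. In this case $\kappa$ is ruled by Abhyankar's lemma, see \cite[VI.1.2]{Kol 2}.

Suppose that $\xi$ is singular. Let $\sX'=\{uv+G=0\}$ be the local model of Prop.~\ref{local}, and let $\sU$ be an integral common Nisnevich neighbourhood of $\sX$ and $\sX'$. The local ring $\sO_1$ of $\sU\times_{\sX}\Spec\sO$ at the marked point is a discrete valuation ring of $F(\sU)$, with residue field $\kappa$.

Let $\sO'=\sO_1\cap F(\sX')$. The same construction, applied to $\sO'$ and $\sU\to\sX'$, gives a discrete valuation ring of $F(\sU)$ dominated by $\sO_1$, hence equal to $\sO_1$. So $\sO'$ also has residue field $\kappa$.

Now $F(\sX')=F(W)(u)$, and the residue field $\kappa_0$ of $\sO'\cap F(W)$ has transcendence degree at most $n-1$ over $k$. By the ruled residue theorem \cite{Ohm}, $\kappa$ is either algebraic over $\kappa_0$ or a simple transcendental extension of a finite extension of $\kappa_0$. The first case is excluded by the transcendence degrees. Hence $\kappa$ is ruled.
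\end{proof}

\end{document}
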